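# Pair creation and power-law spreading in the Gross-Pitaevskii kicked rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that mean-field interactions destroy dynamical localization in the atomic kicked rotor. We prove a form of this statement for the exact Gross-Pitaevskii equation, at weak kicks and every Diophantine effective Planck constant. Without interactions, momentum moments grow at most as a power of $\ln t$, uniformly over bounded sets of smooth states. With repulsive interactions, suitable smooth states arbitrarily close to a periodic condensate send a fraction $t^{-2-o(1)}$ of the atoms to momenta $t^{1/4-o(1)}$ in $t$ kicks. The largest moment of any order above 8 therefore grows as a power of time, and the high-moment spreading exponent is at least $1/2$. This bound comes from a pair-creation amplitude decaying as $p^{-4}$, which we compute for all parameters.

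## I. Introduction

Cold atoms in a pulsed standing wave realize the quantum kicked rotor, in which interference halts the diffusion of momentum [1]. This dynamical localization was proved by Bourgain for weak kicks and most parameters [2]. Localization at all couplings is now known for the nearest-neighbor version of the associated Anderson model [3], and transport bounds are available for related skew-shift operators [4].

The effect of interactions is less well understood. The local momentum approximation (LMA) of the Gross-Pitaevskii equation (GPE) gives subdiffusion, $\langle p^2\rangle\sim t^\alpha$ [5]. Lellouch *et al.* [6] integrated the exact GPE over $10^5$ kicks, found exponents between 0.4 and 0.8, and introduced a phase-averaging approximation (PAA). Experiments have since observed interaction-induced delocalization [7], as well as regimes where localization survives [8].

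Two further lines of work are close to ours. Resonant instabilities of Bogoliubov modes in kicked condensates have been studied numerically and in few-mode models [9]. For two kicked bosons, the matrix elements of the kick decay algebraically [10], as the fourth power of the relative momentum [11]. To our knowledge, no unbounded growth has been proved for the kicked GPE at a nonresonant period. The known cascades for the cubic equation on the two-dimensional torus [12] use resonances that are absent on a ring.

In this work we prove a power-law lower bound, valid at arbitrarily long times, with no approximation of the GPE. The condensate resonantly emits pairs into the modes $\pm N$ at a rate of order $N^{-4}$. We construct an approximate orbit describing this process and show that an exact solution follows it.

## II. The model and the main result

On a ring of length $2\pi$ we consider the model of Ref. [6],
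$$i\hbar\,\partial_t\psi=-\tfrac{\hbar^2}{2}\partial_x^2\psi+g|\psi|^2\psi+K\cos x\sum_n\delta(t-n)\psi. \tag{1}$$
The effective Planck constant $\hbar$ is assumed Diophantine: $\mathrm{dist}(n\hbar,2\pi\mathbb Z)\ge cn^{-C}$ for $n\ge1$. This covers almost every $\hbar$. It also covers the value 2.89 used in Ref. [6], since $\pi$ has finite irrationality measure [13].

**Theorem.** *Fix such an $\hbar$, a compact interval $J\subset(0,\infty)$ and $\delta_0>0$. The following holds for all sufficiently small $K\neq0$.*

*(a) If $g=0$, each momentum moment grows at most as a power of $\ln t$, uniformly for normalized initial states in a bounded subset of $C^\infty$.*

*(b) For each $\nu\in J$ outside a set of measure less than $\delta_0$, there is a coupling $g_\nu=2\pi\hbar\nu+O(K)$ with a smooth normalized state $\psi_\nu$ that is periodic up to a phase. At this coupling there are smooth initial states $\psi^{(T)}$, tending to $\psi_\nu$ in $C^\infty$ as the integer $T\to\infty$, such that after $T$ kicks*
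$$\text{fraction of atoms with } |p|\ge T^{1/4}/\ln T\quad\ge\quad T^{-2-o(1)}. \tag{2}$$

*(c) Every neighborhood of $g_\nu$ contains a coupling $g$ at which (2) holds, along a sequence $T\to\infty$, for a $C^\infty$-convergent sequence of exactly normalized initial states.*

In (b) the norm of $\psi^{(T)}$ is $1+o(1)$. Part (c) removes this freedom in the atom number. Equation (2) implies
$$\langle|p|^\sigma\rangle(T)\ge T^{\sigma/4-2-o(1)}.$$
For a bounded set $\mathcal B\subset C^\infty$, define
$$\alpha(\mathcal B)=\lim_{\sigma\to\infty}\limsup_{t\to\infty}\frac{2\ln\sup_{\mathcal B}\langle|p|^\sigma\rangle(t)}{\sigma\ln t}.$$
For a self-similar packet this is the usual exponent $\alpha$. It vanishes in (a) and is at least $1/2$ for the families in (b) and (c).

The theorem shows that localization cannot hold uniformly in the initial state. It does not give a single unbounded orbit, or growth of the kinetic energy.

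**Notation.** Put $h=\hbar/2$, $\kappa=K/\hbar$, $\chi=\kappa\cos x$, $D=-i\partial_x$ and $e_n=e^{inx}$. We use $\langle u,v\rangle=(2\pi)^{-1}\int\bar uv$, Fourier coefficients $u_n$, Sobolev norms $\|u\|_s$, and the conserved mass $M(u)=\|u\|^2$.

For any real $\nu$, the function $u=\sqrt{g/\hbar}\,e^{i(2M-\nu)t}\psi$ is multiplied by $e^{-i\chi}$ at each kick. Between kicks it obeys
$$i\partial_tu=(hD^2+\nu+|u|^2-2M)u. \tag{3}$$
A normalized $\psi$ corresponds to $M=g/2\pi\hbar$. Let $F_\nu$ denote a kick followed by one unit of this flow. It is smooth on $H^s$ for $s\ge1$, it preserves even functions, and $F_{\nu+\zeta}=e^{-i\zeta}F_\nu$.

## III. The rotor without interactions

This section supplies the linear estimates in the form we need. The ideas of induction on scales and elimination of double resonances come from Refs. [2,14].

Let $U_\theta=e^{-i(hD^2+\theta D)}e^{-i\chi}$ and $U=U_0$. The matrix of $U_\theta$ decays faster than exponentially off the diagonal, and
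$$e^{-inx}U_\theta e^{inx}=e^{-i(hn^2+\theta n)}U_{\theta+2hn}. \tag{4}$$
Weyl's inequality and the Erdős–Turán–Koksma inequality [15] give $c_0>0$ with the following property.

**(W)** For large $S$, any $\theta$, and any $S$ consecutive integers $n$, the points $(\theta+2hn,\ \theta n+hn^2)$ are $S^{-c_0}$-dense modulo $2\pi$.

For a finite set $I$ of momenta, let $d(I,z)$ be the minimum of $\|(U_\theta-z)f\|$ over unit vectors supported in $I$. Then
$$\mathrm{meas}\{|z|=1:\ d(I,z)<\delta\}\le C|I|\delta. \tag{5}$$
Indeed, for such $z$ the spectral projection $\Pi_z$ onto $\{|z'-z|\le2\delta\}$ has $\mathrm{tr}(1_I\Pi_z)\ge3/4$. The integral of this trace over $z$ is at most $C|I|\delta$.

### A. Transport bound

**Lemma 1.** *For small $\kappa$, all $\theta$, and $|z|=1+\delta$ with $0<\delta\le1$,*
$$|\langle e_l,(U_\theta-z)^{-1}e_n\rangle|\le C\delta^{-2}e^{-|l-n|^c},$$
*where $C,c>0$ depend only on $h$.*

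*Proof.* Call a length $\ell$ good if some $\theta$ and some $|z|=1$ satisfy
$$\|e^wf\|\le\ell^4\|e^w(U_\theta-z)f\|$$
for all $f$ supported in $[-\ell,\ell]$ and all real $\ell^{-1/2}$-Lipschitz weights $w(n)$. Any fixed large $\ell$ is good for small $\kappa$: take $z$ at distance at least $\ell^{-2}$ from the $2\ell+1$ relevant eigenvalues at $\kappa=0$.

The inequality survives, with constant $2\ell^4$, when $\theta$ and $z$ change by $O(\ell^{-6})$. Set $S=\ell^B$ with an integer $B\ge\max(7,6/c_0)$, and take any $\theta$ and any $z$ with $\big||z|-1\big|\le\ell^{-6}$. By (4) and (W), every interval of length $S$ contains a *barrier* $b$, around which the inequality holds. With $\omega_b(n)=e^{-|n-b|/\sqrt\ell}$, this gives for every $f$
$$\|\omega_bf\|\le2\ell^4\|\omega_b(U_\theta-z)f\|+C\ell^4\|\omega_b1_{|n-b|>\ell}f\|. \tag{6}$$
We also have $\|[U_\theta,1_{n\ge b}]f\|\le C\|\omega_bf\|$.

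We show that $L=S^2$ is good. By (5), choose $z$ with $d([-L,L],z)\ge L^{-2}$. Cut $f$ at barriers into $O(S)$ pieces of length at most $2S$. The piece $1_If$ between $b$ and $b'$ satisfies
$$\|1_If\|\le L^2\big(\|1_I(U_\theta-z)f\|+C\|\omega_bf\|+C\|\omega_{b'}f\|\big).$$
An $L^{-1/2}$-Lipschitz weight varies by at most 2 on $I$, and $e^{w(b)}\omega_b\le e^w\omega_b^{1/2}$. Using (6) and summing,
$$\|e^wf\|\le CSL^2\ell^4\big(\|e^w(U_\theta-z)f\|+e^{-\sqrt\ell/2}\|e^wf\|\big).$$
If the initial length is large enough, the last term is absorbed and $L$ is good.

Now let $f=(U_\theta-z)^{-1}e_n$, so that $\|f\|\le1/\delta$. For large $|l-n|$, take the largest length in this sequence with $3\ell^B\le|l-n|$. It exceeds a fixed power of $|l-n|$.

If $\delta\le\ell^{-6}$, choose a barrier in the middle third between $n$ and $l$. By (6), $\|\omega_bf\|\le C\ell^4e^{-\sqrt\ell}/\delta$. For the half-line $I$ beyond $b$ that contains $l$, we have $(U_\theta-z)1_If=[U_\theta,1_I]f$. Hence $|f_l|\le C\ell^4e^{-\sqrt\ell}/\delta^2$.

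If $\delta>\ell^{-6}$, conjugation by an exponential weight of slope $c\ell^{-6}$ gives $|f_l|\le2\delta^{-1}e^{-c\ell}$. ∎

Cauchy's formula on $|z|=1+1/t$ gives $|\langle e_l,U^te_n\rangle|\le Ct^2e^{-|l-n|^c}$. Together with unitarity, this proves (a).

### B. Approximate inverses

**Lemma 2.** *Let $I=[n-\ell,n+\ell]$ with $\ell$ large, $|z|=1$ and $d(I,z)\ge\ell^{-7}$. There is $r_n$ supported in $I$ with $\|r_n\|\le2/d(I,z)$ and*
$$(U_\theta-z)r_n=e_n+\rho_n,\qquad|\langle e_l,\rho_n\rangle|\le e^{-(\ell+|l-n|)^{c'}}.$$

*Proof.* Take $r_n=1_I(U_\theta-(1+\delta)z)^{-1}e_n$ with $\delta=e^{-\ell^c/4}$. Lemma 1 gives $\|\rho_n\|\le\delta\|r_n\|+e^{-\ell^c/3}$, while $d(I,z)\|r_n\|\le1+\|\rho_n\|$. This bounds both norms. For $|l-n|>2\ell$, use the decay of the matrix of $U_\theta$. ∎

Call $z$ *nonresonant beyond $n_0$* if, for every $|n|>n_0$, the interval of radius $\lceil|n|^{1/4}\rceil$ around $n$ has $d\ge|n|^{-3/2}$. By (5), this fails on a set of measure $O(n_0^{-1/4})$.

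For such $z$, set $Re_n=r_n$ when $|n|>n_0$ and $Re_n=0$ otherwise. At most $O(|n|^{1/4})$ of the supports overlap at $n$. Therefore, for all real $s$,
$$(U_\theta-z)R=1_{|n|>n_0}+E,\qquad\|Rf\|_s\le C_s\|f\|_{s+7/4}. \tag{7}$$
Here $E$ is infinitely smoothing, with all norms $O(n_0^{-\infty})$. For $\theta=0$, $R$ preserves parity. Taking adjoints and using $(U_\theta-z)^*=-\bar zU_\theta^*(U_\theta-z)$ gives
$$\|y\|_s\le C_{s,n_0}\big(\|(U_\theta-z)y\|_{s+7/4}+\|y\|\big). \tag{8}$$

We can also repeat the construction at every site, with $|n|$ replaced by $n_0+|n|$. Then $R(1+E)^{-1}$ is a right inverse. Letting $n_0\to\infty$ proves:

**(I)** For each $\theta$ and almost every $|z|=1$, $U_\theta-z$ has a continuous right inverse on $C^\infty$.

### C. A Floquet state with nonzero pair coupling

Write $f^*(x)=\overline{f(-x)}$.

**Lemma 3.** *Given $C_2>0$, for all small $\kappa\ne0$ there are $\theta_*$, $\varepsilon_*$ and a smooth unit vector $\varphi$ with*
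$$U_{\theta_*}\varphi=e^{-i\varepsilon_*}\varphi,\qquad|\langle\varphi,\cos x\,\varphi^*\rangle|\ge C_2|\kappa|.$$
*There is also a continuous operator $R_*$ on $C^\infty$ with $(e^{i\varepsilon_*}U_{\theta_*}-1)R_*f=f-\langle\varphi,f\rangle\varphi$.*

*Proof.* Put $\mu_n=e^{-i(hn^2+\theta n)}$. The function $\sum_\pm\mu_{\pm1}/(\mu_{\pm1}-1)$ has a pole at $\theta=-h$. Its modulus therefore exceeds $4C_2$ on some interval $\Theta$.

*Choice of $\theta_*$.* Let $I_0=[-\ell,\ell]$ and $I_\pm=\pm[5\ell,9\ell]$. Enlarge each interval by $\ell$ on both sides, and truncate $U_\theta$ there by compressing $\cos x$. If $d(I,z)<\ell^{-5}$, the corresponding unitary matrix has an eigenvalue within $2\ell^{-5}$ of $z$.

Each eigenphase has $\theta$-derivative $-\langle D\rangle$. Eigenphases from $I_0$ and $I_\pm$ thus have relative speed between $2\ell$ and $12\ell$, and there are $O(\ell^2)$ such pairs. So, outside a set of $\theta$ of measure $O(\ell^{-3})$, no $z$ has both $d(I_0,z)$ and one of $d(I_\pm,z)$ below $\ell^{-5}$.

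For large $\ell_0$, choose $\theta_*\in\Theta$ with this property for all $\ell\ge\ell_0$. We also require $|\mu_n-1|\ge\ell_0^{-2}$ for $0<|n|<7\ell_0$, which costs measure $O(1/\ell_0)$.

*The eigenvector.* Let $f_n(z)$ be the density of the spectral measure of the pair $(e_n,e_0)$ with respect to that of $e_0$. Each $f_n$ has mean square at most 1. Hence, for some $z=e^{-i\varepsilon_*}$, we obtain a sequence with $U_{\theta_*}f=zf$, $f_0=1$ and $|f_n|\le C(1+|n|)$. The row $n=0$ gives $z=1+O(\kappa)$.

Whenever Lemma 2 applies, $\langle f,e_n+\rho_n\rangle=0$. This is impossible for $n=0$, so $d(I_0,z)<\ell^{-5}$ for all $\ell\ge\ell_0$. It follows that $d(I_\pm,z)\ge\ell^{-5}$, and Lemma 2 applies to every $|n|\ge7\ell_0$ with $\ell=\lfloor|n|/7\rfloor$. For $0<|n|<7\ell_0$, take $r_n=e_n/(\mu_n-1)$, whose residual $\rho_n$ is $O(\kappa)$.

The relations $\bar f_n=-\langle f,\rho_n\rangle$ show that $f$ is smooth. The operator $e_n\mapsto\rho_n$, $n\neq0$, has norm at most $1/4$. Its zeroth row is $O(\kappa)$, because $r_n$ is supported at distance at least $|n|/2$ from the origin. Thus $\|f-e_0\|\le C|\kappa|+\|f-e_0\|/4$, and $\varphi=f/\|f\|=e_0+O(\kappa)$.

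The rows $n=\pm1$ give $\varphi_{\pm1}=i\kappa\mu_{\pm1}/[2(\mu_{\pm1}-1)]+O(\kappa^2)$. Since $\langle\varphi,\cos x\,\varphi^*\rangle=\sum_n\bar\varphi_n\bar\varphi_{n+1}$, the lower bound follows.

*The inverse.* Set $r_0=0$ and $\rho_0=\varphi-e_0$, and define $Re_n=r_n$ and $Ee_n=\rho_n$ for all $n$. Then
$$(U_{\theta_*}-z)Rv+v_0\varphi=(1+E)v,$$
where $E$ is smoothing and $\|E\|\le1/2$. Pairing with $\varphi$ gives $v_0=\langle\varphi,(1+E)v\rangle$. So $R_*=zR(1+E)^{-1}$ has the required property. ∎

## IV. The Gross-Pitaevskii dynamics at high momentum

This section holds for all $\hbar$ and $K$. We use order-by-order conjugations of the kind developed in Ref. [16].

Let $\mathcal O^{-j}$ be the class of operators whose matrix elements satisfy
$$|A_{ln}|\le C_k(1+|n|)^{-j}(1+|l-n|)^{-k}\quad\text{for all }k.$$
The operator with Weyl symbol $b(x,\xi)$ has matrix $\hat b(l-n,\frac{l+n}2)$. Negative powers of $\xi$ and $D$ are set to zero at the origin. We write $\mathcal C$ for complex conjugation.

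Let $S_u$ be the one-period propagator made of the kick followed by
$$i\partial_tv=Hv+u^2\bar v,\qquad H=hD^2+V,\qquad V=\nu+2|u|^2-2M. \tag{9}$$
It is symplectic for $\mathrm{Im}\langle\cdot,\cdot\rangle$. It differs from $DF_\nu(u)$ only by the rank-one term that comes from varying $M$. Let $a$ be the mean-zero function with $ha'=|u|^2-M$.

**Proposition 4.** *For smooth $u$ there is a symplectic operator $P(u)\in1+\mathcal O^{-1}+\mathcal O^{-2}\mathcal C$, depending smoothly on $u$, such that*
$$P(F_\nu u)\,S_u\,P(u)^{-1}=e^{-i\nu}U\,(1+X+\beta\,\mathcal C),$$
$$X\in\mathcal O^{-2},\qquad\beta=\frac{i\kappa}{2h}\cos x\;u^2D^{-4}+\mathcal O^{-5}. \tag{10}$$
*For even $u$, these operators preserve parity.*

*Proof.* Conjugate (9) by $\exp(\mathsf B\mathcal C)$, where $\mathsf B$ has symbol $b=b_2\xi^{-2}+b_4\xi^{-4}+b_6\xi^{-6}$. This transformation is symplectic because $b$ is even in $\xi$.

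The new linear part is $H+\mathcal O^{-2}$. The new coefficient of $\mathcal C$ is $u^2+i\partial_t\mathsf B-H\mathsf B-\mathsf BH$, plus terms of order $-4$ whose leading symbol does not involve $b_6$. Up to further such terms, $H\mathsf B+\mathsf BH$ has symbol $(2h\xi^2-\frac h2\partial_x^2+2V)b$. Using (3), the orders $0$ and $-2$ cancel for
$$b_2=\frac{u^2}{2h},\qquad b_4=\frac{h(u'^2-uu'')-2|u|^2u^2}{4h^2}.$$
We choose $b_6$ to cancel the order $-4$.

Next conjugate by the unitary $e^{i\Gamma}$, where $\Gamma$ has symbol $a/\xi+a_2/\xi^2$ and $2ha_2'=-\partial_ta$. The symbol of $i[\Gamma,hD^2]$ is $-2h\xi\,\partial_x\Gamma$, so this removes $V-\nu$ and the terms of order $-1$. With $P=e^{i\Gamma}\exp(\mathsf B\mathcal C)$, Duhamel's formula gives the evolution between kicks as
$$e^{-i(hD^2+\nu)}(1+\mathcal O^{-2}+\mathcal O^{-5}\mathcal C).$$

A kick leaves $a$ unchanged, so the mismatch of $e^{i\Gamma}$ across it lies in $\mathcal O^{-2}$. Let $+$ denote values after the kick. The antilinear mismatch is $e^{i\chi}\mathsf B_+e^{i\chi}-\mathsf B$, modulo $\mathcal O^{-5}$. We have
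$$e^{2i\chi}b_2^+=b_2,\qquad e^{2i\chi}b_4^+=b_4+\frac{i\chi''u^2}{4h}.$$
The symbol of $e^{i\chi}\mathsf B_+e^{i\chi}$ is $e^{2i\chi}(b^+-\frac i4\chi''\partial_\xi^2b^+)+O(\xi^{-6})$. The mismatch therefore has leading symbol
$$\Big(\frac14-\frac34\Big)\frac{i\chi''u^2}{h\xi^4},$$
which is (10). ∎

The term $\beta\mathcal C$ describes pair creation. Since the map in Proposition 4 is symplectic,
$$(1+X)^*(1+X)=1+\beta^T\bar\beta\in1+\mathcal O^{-8}. \tag{11}$$

We also need a cruder nonlinear version. Let $T_a$ denote Bony's paraproduct [17], and set $\Psi(u)=u+iT_aD^{-1}u$. At a constant function, $\Psi(u)=u$ and $D\Psi=1$. Thus $\Psi$ is invertible near $\sqrt\nu$ in $H^8$. Its inverse preserves higher regularity, because $\Psi-\mathrm{id}$ gains a derivative.

**Proposition 5.** *$\Psi F_\nu\Psi^{-1}(y)=e^{-i\nu}Uy+\mathcal N(y)$, where $\mathcal N:H^s\to H^{s+2}$ is smooth in $(y,\nu,\kappa)$ for $s\ge8$, with derivatives bounded on bounded sets.*

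*Proof.* We use the standard facts that, for $C^2$ coefficients, $T_aT_b-T_{ab}$ and $[D^{-1},T_a]$ have order $-2$. Modulo a polynomial map $H^s\to H^{s+2}$, Eq. (3) reads
$$(i\partial_t-hD^2-\nu)u=T_{2ha'}u+T_{u^2}\bar u.$$
Apply the operator on the left to
$$\Psi(u)+T_{c_2}D^{-2}u+T_{c_3}D^{-2}\bar u+T_{c_4}D^{-3}\bar u.$$
Modulo such maps, the coefficient of $u$ vanishes. Those of $D^{-1}u$, $\bar u$ and $D^{-1}\bar u$ are
$$-\partial_ta+2ihaa'+iha''+2ihc_2',\qquad u^2-2hc_3,\qquad iau^2+2ihc_3'-2hc_4.$$
All three can be set to zero, since $\partial_ta$, $aa'$ and $a''$ have mean zero. The added terms themselves gain two derivatives, so Duhamel's formula proves the claim between kicks. At a kick, the mismatch is $i[T_aD^{-1},e^{-i\chi}]u$, which also gains two derivatives. ∎

## V. Periodic condensates

From now on, all wave functions are even. The linear inverse (7) loses $7/4$ derivatives and the nonlinearity gains 2. Periodic states can therefore be obtained by a contraction, without the Newton schemes usual in small-divisor problems [18].

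For real $\tau$, put $\mathcal E(y,\tau)=\Psi F_\nu\Psi^{-1}(y)-y-\tau$. A zero near $(\sqrt\nu,0)$ must have $\tau=0$, because $F_\nu$ conserves mass while $M(\Psi^{-1}(y+\tau))$ increases strictly with $\tau$. It therefore gives a fixed point $Q=\Psi^{-1}(y)$ of $F_\nu$.

**Lemma 6.** *Let $e^{i\nu}$ be nonresonant for $U$ beyond some $n_0$, let $y$ be smooth and close to $\sqrt\nu$, and let $s\ge10$. Suppose that $D\mathcal E(y,0)$ has a right inverse $\mathcal R:H^{s+7/4}\to H^s\times\mathbb R$ of norm at most $\Lambda$, with $\Lambda\ge1$, and that*
$$\delta=\|\mathcal E(y,0)\|_{s+7/4}\le c\Lambda^{-2}.$$
*Then $\mathcal E$ has a smooth zero within $2\Lambda\delta$ of $y$ in $H^s$. There, $D\mathcal E$ has a right inverse of norm at most $2\Lambda$, which is continuous on $C^\infty$.*

*Proof.* By Proposition 5,
$$\mathcal E\big((y,0)+\mathcal Rf\big)=\mathcal E(y,0)+f+O(\Lambda^2\|f\|^2)$$
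in $H^{s+7/4}$, with the corresponding Lipschitz bound. A contraction gives the zero, at which $D\mathcal E\,\mathcal R=1+O(\Lambda^2\delta)$. By (8) and Proposition 5, solutions of the nonlinear and linearized equations gain $1/4$ derivative repeatedly. ∎

Call $(\nu,Q)$ *regular* if $Q$ is smooth with positive mean, $F_\nu(Q)=Q$, and the following hold.

1. For every smooth $f$ with $\mathrm{Re}\langle Q,f\rangle=0$, the equation $(DF_\nu(Q)-1)v=f$ has a smooth solution, linear and continuous in $f$.
2. For $f=iQ$ there is a solution $\dot Q$ with real mean such that $\|Q-\sqrt\nu\|_{10}+\|\dot Q-1/(2\sqrt\nu)\|_{10}<C_1|\kappa|$.
3. For each $k\ge2$, $U_{k\theta_*}-z_k$ has a continuous right inverse on $C^\infty$, where $z_k=e^{i\nu-ik^2(\nu+\varepsilon_*)}$.

The constants $C_1$, $\theta_*$ and $\varepsilon_*$ are fixed in the next proof and do not depend on $\nu$.

**Proposition 7.** *For small $\kappa\ne0$, a regular pair exists for all $\nu\in J$ outside a set of measure less than $\delta_0$.*

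*Proof.* At $\kappa=0$ the constant $\sqrt\nu$ is a fixed point. On constants, its linearization is $v\mapsto v+2i\nu\,\mathrm{Re}\,v$. On the other modes it is $Z_\nu^{-1}e^{-i\Omega(\nu)}Z_\nu$, where
$$\Omega(\nu)=\sqrt{hD^2(hD^2+2\nu)},\qquad Z_\nu v=\varrho\,\mathrm{Re}\,v+i\varrho^{-1}\mathrm{Im}\,v,\qquad\varrho^4=1+\frac{2\nu}{hD^2}. \tag{12}$$
Note that $c\le\partial_\nu\Omega\le1$.

Require $|e^{i\Omega_n}-1|\ge n_0^{-2}$ for $1\le n\le n_0$, and require $e^{i\nu}$ to be nonresonant beyond $n_0$. This excludes measure $O(n_0^{-1/4})$.

On $|n|\le n_0$, use the exact right inverse of $D\mathcal E$ at $\kappa=0$, with $\tau$ accounting for real constants. Its error is $O_{n_0}(\kappa)$. On $|n|>n_0$, use $e^{i\nu}R$. Its error $E+D\mathcal N\,e^{i\nu}R$ gains $1/4$ derivative, so it is $O(n_0^{-1/4})$. Taking $n_0$ large and then $\kappa$ small gives right inverses at $\sqrt\nu$ for $s=10$ and $s=12$, bounded independently of $\kappa$.

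Lemma 6 with $s=12$ gives $Q=\sqrt\nu+O(\kappa)$. It also gives property 1, since linearized mass conservation forces $\tau=0$ for such $f$. The constant $1/(2\sqrt\nu)$ solves the equation for $\dot Q$ up to $O(\kappa)$. Correct it with the inverse for $s=10$, and adjust the phase. This gives property 2 for some $C_1$.

Now apply Lemma 3 with $C_2$ so large that property 2 implies
$$b_*:=\frac{i\kappa}{2h}\langle\varphi,\cos x\,Q^2\varphi^*\rangle\ne0. \tag{13}$$
Property 3 holds for almost every $\nu$ by (I). ∎

A regular pair extends to a smooth curve $Q_\zeta\in C^\infty$, of positive mean and with initial velocity $\dot Q$, such that
$$F_{\nu+\zeta}(Q_\zeta)-Q_\zeta=O(\zeta^\infty). \tag{14}$$
Indeed, suppose a polynomial approximation has error $\zeta^jf+O(\zeta^{j+1})$. Mass conservation gives $\mathrm{Re}\langle Q,f\rangle=0$, so property 1 removes this term. Borel's lemma sums the resulting series. The mass $m(\zeta)=M(Q_\zeta)$ satisfies $m'(0)=1+O(\kappa)$.

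## VI. Growth of a resonant pair

Fix a regular pair and $\epsilon>0$. For every large $T$, (W) provides an integer $N$ with $2\le\hbar NT^{-1/4}\ln T\le4$ and
$$2hN=\theta_*+O(N^{-2c}),\qquad hN^2=-\nu-\varepsilon_*+O(N^{-2c})\pmod{2\pi}, \tag{15}$$
where $c>0$ is small and fixed. We take $|\zeta|\le N^{-c}$.

All series below are truncated at orders independent of $N$. An error is *negligible* if it can be made $O(N^{-A})$, for any given $A$ and Sobolev norm, by truncating late enough. The truncation orders affect constants but not the displayed exponents.

### A. Reduction at fixed mass

Following Ref. [19], we remove the mass and the global phase. For mean-zero $w$, put
$$\iota_m(w)=\sqrt{m-\|w\|^2}+w,\qquad\pi(u)=e^{-i\arg u_0}(u-u_0),\qquad G_m=\pi F_\nu\iota_m.$$
The map $G_m$ is symplectic and independent of $\nu$. By (14), $\bar w=\pi(Q_\zeta)$ is fixed by $G_{m(\zeta)}$ up to a negligible error. (The bar on $\bar w$ is only a label.) We write $A=DG_{m(\zeta)}(\bar w)$.

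Duhamel's formula in the algebra of absolutely convergent Fourier series gives the following bound.

**(D)** The Fourier coefficients of $D^jG_m(w)[v_1,\dots,v_j]$ are dominated by a convolution $\mathsf k*|\hat v_1|*\dots*|\hat v_j|$. The sequence $\mathsf k$ is bounded in $\ell^1$ with weight $(1+|n|)^r$, or $(1+|n|/N)^r$, whenever $\hat w$ is. The same holds for derivatives in $m$ and $\kappa$, and uniformly for Galerkin truncations of the Hamiltonian.

We say that a function lies in *sector $k$*, with size $N^a$, if it equals
$$e^{ikNx}f(x)+e^{-ikNx}f(-x)$$
with $N^{-a}f$ bounded in $C^\infty$. By (D), the derivatives of $G_m$ at $\bar w$ map sector functions to finite sums of sector functions, and sizes multiply. For $k\ge1$, an operator in $\mathcal O^{-j}$ reduces the size by $N^{-j}$, and $\mathcal C$ acts on envelopes as $f\mapsto f^*$.

### B. The unstable mode

We solve $(A-\lambda)v=f$, up to negligible errors, for real $\lambda=1+O(N^{-4})$.

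*Sector 0.* At $\zeta=0$, lift $f$ by $D\iota_m$ and solve with property 1. Subtract a multiple of $\dot Q$ to make the solution tangent to the sphere of mass $m$. This changes the right side by a multiple of $iQ$, which $D\pi$ annihilates. Thus $A-1$ has a right inverse on $C^\infty$ at $\zeta=0$. A truncated Neumann series handles the $O(N^{-c})$ perturbation, with no loss in size.

*Sectors $k\ge2$.* On all sectors $k\ge1$, the smooth finite-rank terms are negligible. Proposition 4 and (4) then show that $PAP^{-1}$, with $P=P(Q_\zeta)$, acts on envelopes as
$$\mathcal L_kf=e^{-i(\nu+\zeta+hk^2N^2)}\,U_{2hkN}\,(f+X_kf+\beta_kf^*),$$
where $X_k=O(N^{-2})$ and $\beta_k=O(N^{-4})$. By (15), $\mathcal L_k=\bar z_kU_{k\theta_*}+O(N^{-c})$. For $k\ge2$, property 3 and a Neumann series solve the equation with no loss in size.

*Sector 1.* Write $\mathcal L_1-\lambda=e^{i\varepsilon_*}U_{\theta_*}-1+Y$, so that $Y=O(N^{-c})$. For $z\in\mathbb C$, put
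$$v=z\varphi+R_*(1+YR_*)^{-1}\big(f-Y(z\varphi)\big).$$
Lemma 3 gives
$$(\mathcal L_1-\lambda)v=f+\big[\mathsf Ez-\langle\varphi,(1+YR_*)^{-1}f\rangle\big]\varphi,\qquad\mathsf Ez=\langle\varphi,(1+YR_*)^{-1}Y(z\varphi)\rangle. \tag{16}$$
The problem is reduced to the real $2\times2$ matrix $\mathsf E$.

First omit $\beta_1$ and take $\lambda=1$. Then $\mathsf E$ is multiplication by a number $e(\zeta)=-i\zeta+O(N^{-2c})$. By continuity, $\mathrm{Im}\,e$ vanishes at some $\zeta_N=O(N^{-2c})$. With $f=0$ and $z=1$, Eqs. (11) and (16) give
$$\|v+e\varphi\|^2=\|v\|^2+O(N^{-8}),\qquad v=\varphi+o(1).$$
Since $e(\zeta_N)$ is real and small, it follows that $e(\zeta_N)=O(N^{-8})$.

Now restore $\beta_1$, and write $\zeta=\zeta_N+N^{-4}\eta$ and $\lambda=1+N^{-4}\gamma$. We have $\partial_\zeta\mathsf E=-i+o(1)$ and $\partial_\lambda\mathsf E=-1+o(1)$. With (10) and (13), this gives
$$N^4\mathsf Ez\longrightarrow-(\gamma+i\eta)z+b_*\bar z,$$
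in $C^1$ on bounded sets of $(\gamma,\eta)$. The limiting determinant is $\gamma^2+\eta^2-|b_*|^2$.

Let $I_N$ be the interval of $\zeta$ on which $|\eta|\le|b_*|/2$. Its length is $|b_*|N^{-4}$. On $I_N$, the implicit function theorem gives a root
$$\lambda=1+N^{-4}\Big(\sqrt{|b_*|^2-\eta^2}+o(1)\Big).$$
It yields a function $v_1$ in sector 1, of size 1 and with $\|v_1\|\to\sqrt2$, such that $(A-\lambda)v_1$ is negligible.

For each fixed $j\ge2$, replacing $\lambda$ by $\lambda^j$ makes the limiting determinant $(j^2-1)\gamma^2>0$. So $A-\lambda^j$ can be inverted in every sector, with a loss of at most $N^4$. All these bounds also hold after one derivative in $\eta$.

### C. An approximate orbit

We use the parameterization method of Ref. [20]. We seek a curve $w(q)=\bar w+\sum_{j=1}^{j_0}q^jv_j$ with $G_m(w(q))=w(\lambda q)$.

For $j\ge2$, the equation prescribes $(A-\lambda^j)v_j$ as a sum of multilinear expressions in at least two earlier coefficients, whose indices add up to $j$. By induction, $v_j$ is a finite sum of sector functions of size $N^{4(j-1)}$. For $|q|\le N^{-4-\epsilon}$, the $j$th term is therefore $O(N^{-4-j\epsilon})$. By (D), the Taylor remainder is $O(N^{r-j_0\epsilon})$ in $H^r$, which is negligible.

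Define
$$w_t=w\big(N^{-4-\epsilon}\lambda^{t-T}\big),\qquad0\le t\le T.$$
Then $w_{t+1}-G_m(w_t)$ is negligible. So is $w_0-\bar w$, because $T/N^4$ is of order $\ln^4T$. At the final time,
$$\|1_{|n|\ge N/2}\,w_T\|\ge N^{-4-\epsilon}. \tag{17}$$

Finally, $\partial_\zeta=N^4\partial_\eta$, and $(T-t)N^{-4}\lambda^{t-T}$ is bounded. With property 2, this gives, uniformly in $t$,
$$\|\hat w_t\|_{\ell^1}+\|\partial_\zeta\hat w_t\|_{\ell^1}=O(\kappa)+o(1). \tag{18}$$

### D. An exact orbit

Other modes may be unstable at rates much larger than $N^{-4}$, so the solution starting at $w_0$ need not follow $w_t$. We avoid estimating those instabilities by allowing the initial state to adjust. The tool is a quantitative form of Krein's monotonicity principle [21].

**Lemma 8.** *Let $\mathcal M(\zeta)$ be a $C^1$ family of real symplectic matrices of order $d$, on an interval of length at most 1. Suppose that $\|\mathcal M\|\le C$ and $\mathcal M'=-\mathsf JS\mathcal M$ with $c\le S\le C$, where $\mathsf J$ represents multiplication by $i$. Then $\|(\mathcal M-1)^{-1}\|\le1/\delta$ outside a set of measure $C'd\delta$.*

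*Proof.* Put $Z=\mathcal M+1+i\mathsf J(\mathcal M-1)$. Symplecticity gives $Z^*Z=\bar Z^*\bar Z=2(1+\mathcal M^T\mathcal M)$. Hence $W=Z\bar Z^{-1}$ is unitary. A direct computation gives
$$W-1=2i\mathsf J(\mathcal M-1)\bar Z^{-1},\qquad-iW^*W'=4(\mathcal M\bar Z^{-1})^*S\,(\mathcal M\bar Z^{-1}).$$
The $d$ eigenphases of $W$ thus increase with speeds bounded above and below. Each is within $O(\delta)$ of $2\pi\mathbb Z$ only on a set of measure $O(\delta)$. ∎

Fix $r\ge10$, and put $L=N^{20}$ and $A_t=DG_m(w_t)$. Note that $T\le N^5$. We claim that, for $\zeta\in I_N$ outside a set of measure $O(N^{-5})$, the recurrence
$$y_{t+1}=A_ty_t+f_t,\qquad0\le t<T, \tag{19}$$
has a linear solution operator of norm at most $N^{C(r)}$ in the norm $\max_t\|\cdot\|_r$. No initial condition is imposed.

*Low momenta.* Let $A_t^L$ be the analogue of $A_t$ for the Hamiltonian truncated to $|n|\le3L$. Put $\hat A_t=Z_mA_t^LZ_m^{-1}$, which is symplectic. At $\kappa=0$ and $w_t=0$ it equals $e^{-i\Omega(m)}$. By (D) and (18),
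$$\partial_\zeta\hat A_t=-\mathsf JS_t\hat A_t,\qquad S_t=m'\,\partial_m\Omega+O(\kappa)+o(1).$$
For small $\kappa$, therefore, $c\le S_t\le C$ uniformly in $t$ and $L$.

Apply Lemma 8 to the cyclic matrix $(y_t)\mapsto(\hat A_{t-1}y_{t-1})$, with $t$ taken modulo $T$. Its order is $6LT$, and we take $\delta=N^{-30}$. Outside a set of measure $O(N^{-5})$, this solves the truncated recurrence with $y_T=y_0$ and a polynomial bound.

The residual in (19) is polynomially bounded. It is negligible on $|n|\le2L$, because the Duhamel series of $A_t$ and $A_t^L$ differ only through modes beyond $3L$. By (D), a momentum transfer of $L$ costs a factor $(N/L)^j$ for every $j$. It remains to treat a source supported in $|n|>2L$.

*High momenta.* The orbit $w_t$ is bounded in $\ell^1$ with weight $(1+|n|)^2$. If $v$ solves (9), then $\tilde v=v+(2h)^{-1}u^2(1+D^2)^{-1}\bar v$ satisfies
$$i\partial_t\tilde v=H\tilde v+O(\|v\|_{-1})$$
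in $L^2$. The operator $H$ is self-adjoint, the kick is unitary, and the finite-rank terms are also $O(\|v\|_{-1})$. Hence $\|A_tv\|\le\|v\|+C\|v\|_{-1}$. With $\Pi=1_{|n|>L}$, this gives $\|\Pi A_t\Pi\|\le1+C/L$.

Solve $y_{t+1}=\Pi A_ty_t+f_t$ from $y_0=0$, and introduce the weight
$$\varpi(n)=(1+|n|/L)^r\Big(1+\frac{(2L-|n|)_+}{\sqrt L}\Big)^j.$$
By (D), conjugation by $\varpi$ changes $A_t$ by $O(N/\sqrt L)=O(N^{-9})$. Since $T\le N^5$,
$$\|\varpi y_t\|\le C_jT\max_t\|\varpi f_t\|.$$
As $j$ is arbitrary, $y_t$ is negligible on $|n|\le3L/2$. The discarded term $(1-\Pi)A_ty_t$ is then negligible too. A Neumann series removes the remaining errors and proves the claim.

*Proof of (b).* The exceptional set is much smaller than $I_N$, so an admissible $\zeta$ exists. The usual tame estimates bound $D^2G_m$ by $CN^r$ in $H^r$ near $w_t$. The defect of $w_t$ is negligible, while $C(r)$ does not depend on the truncation orders. A contraction therefore gives an exact orbit of $G_m$ within $N^{-10}$ of $w_t$ in $H^r$, for $0\le t\le T$.

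Its initial state is $O(N^{-c})$ from $Q$ in $H^r$. By (17), the final fraction of atoms with $|p|\ge\hbar N/2\ge T^{1/4}/\ln T$ exceeds $T^{-2-\epsilon}$. By continuity of the flow, the initial state can be taken smooth. Letting $r\to\infty$ and $\epsilon\to0$ slowly with $T$ proves (b), with $g_\nu=2\pi\hbar M(Q)$. ∎

### E. Exactly normalized states

To prove (c), we find a new regular pair inside the resonance and iterate.

Choose an admissible $\zeta\in I_N$ satisfying three further conditions:

- the bound of Lemma 8 holds, with $\delta=N^{-30}$, for the constant orbit $\bar w$ and $T=1$;
- $e^{i(\nu+\zeta)}$ is nonresonant beyond $L$;
- property 3 holds at $\nu+\zeta$.

Together they exclude measure $O(N^{-5})$.

We claim that $D\mathcal E$, at $\Psi(Q_\zeta)$ and parameter $\nu+\zeta$, has a right inverse of norm $N^{C(s)}$ for each $s\ge10$.

For a source $f$ supported in $|n|\le2L$, choose $\tau$ so that $D\Psi^{-1}(f+\tau)$ is tangent to the mass sphere. Apply $D\pi$, solve the truncated equation, and lift the result by $D\iota_m$. Remove the leftover multiple of $iQ_\zeta$ using $\partial_\zeta Q_\zeta$, and apply $D\Psi$. As in Sec. VI D, the residual is polynomially bounded, and it is negligible on $|n|\le3L/2$.

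To this residual, and to sources in $|n|>2L$, apply $e^{i(\nu+\zeta)}R$ with $n_0=L$. As in Proposition 7, each application reduces the residual by a factor $CL^{-1/4}$. The operators involved shift momenta by a fixed fraction of $L$ only with negligible amplitude, so we may repeat this step any fixed number of times. Once the error has norm below $1/2$, a Neumann series proves the claim.

By (14), Lemma 6 now gives an exact fixed point $Q^{(1)}$ at negligible distance from $Q_\zeta$. Correcting $\partial_\zeta Q_\zeta$ as in Proposition 7 gives $\dot Q^{(1)}$. The strict inequality in property 2 persists for large $N$, so the new pair is regular. Its mass $m_1$ differs negligibly from $m(\zeta)$. The contraction of Sec. VI D therefore also applies to $G_{m_1}$.

By iteration we obtain regular states $Q^{(j)}$ of mass $m_j$, times $T_j\to\infty$, and smooth initial states $u^{(j)}$ of mass $m_j$. The fraction in (2) for $u^{(j)}$ exceeds $T_j^{-2-1/j}$. Both $Q^{(j)}$ and $u^{(j)}$ can be taken as close as we wish to $Q^{(j-1)}$ in $H^{j+10}$.

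The strict bound at time $T_j$ survives if $u^{(j)}$ is rescaled to any mass within some $\eta_j>0$ of $m_j$. Choose the later steps so small that the states converge in $C^\infty$ and $m_\infty=\lim m_j$ satisfies $|m_\infty-m_j|<\eta_j$ for all $j$. Rescaling every $u^{(j)}$ to mass $m_\infty$ proves (c), with $g=2\pi\hbar m_\infty$. ∎

## VII. Can approximate models or experiments detect this channel?

In the units of Eq. (1), with $p=\hbar n$, the pair amplitude (10) is
$$\beta\simeq\frac{i\,gK\cos x\;\psi(x)^2}{\hbar^3n^4}.$$
This asymptotic formula holds around any smooth solution, including at the strong kicks of Ref. [6]. It is the mean-field counterpart of the two-body tail of Ref. [11], here obtained to all orders in $g$.

Both the LMA and the PAA conserve each $|\hat\psi(p)|$ between kicks. Neither can transfer a pair directly from the condensate to the modes $\pm N$. They therefore omit the process behind the theorem.

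The populations guaranteed by (2) are far too small to measure at large $N$, and the initial states are finely tuned. A more realistic target is the spectroscopy of individual resonances at moderate $N$, by scanning $g$ or the atom number in a ring trap. Section VI B shows that the resonances constructed here have widths and growth rates of order $N^{-4}$.

## VIII. Conclusion

For weak kicks and every Diophantine $\hbar$, we have proved that mean-field interactions destroy uniform dynamical localization in the exact GPE. The logarithmic bounds of the linear rotor give way to power-law growth of high moments, with spreading exponent at least $1/2$. This lower bound is the same for all parameters covered by the theorem, because it is set by the order of the pair-creation operator.

The argument gives no matching upper bound. It does not determine the kinetic-energy exponent fitted in Ref. [6] for plane waves and strong kicks. That problem, and the existence of a single orbit with unbounded moments, are left open here.
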